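\documentclass[oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tH}{\tilde H}
\newcommand{\hH}{\hat H}
\newcommand{\Trg}{T_{\mathrm{rg}}}
\newcommand{\lab}[1]{\mathbf{#1}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{The classification of exceptional Jacobi operators via monodromy}
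\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification of exceptional Jacobi operators due to Garc\'ia-Ferrero, G\'omez-Ullate and Milson. The labels of a spectral diagram are read off from one trace of monodromy matrices. Operators with congruent parameters are joined by a differential intertwiner, and the zeros of its determinant count the flips between their diagrams. The Bochner-type theorem on which the original proof rests is obtained along the way. A single Wronskian formula with distinct eigenvalues covers all six degeneracy classes, including the families with continuous parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bochner \cite{Bo} determined the second-order operators that have a polynomial eigenfunction in every degree. If finitely many degrees are allowed to be missing, one obtains the much larger class of exceptional operators \cite{GKM}. Quesne \cite{Qu} connected these with Darboux transformations, and the Wronskian families of Jacobi type were described by Dur\'an \cite{Du17} and Bonneux \cite{Bon}. For integer parameters there are further families, which depend on continuous parameters. They have been built from the para-Jacobi polynomials of Calogero and Yi \cite{CY,BGQ,GQ}, from confluent Darboux transformations \cite{GGM21}, and from discrete orthogonal polynomials \cite{Du21}.

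The complete classification in the Jacobi case is due to Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM24}. Their proof starts from the Bochner-type theorem of \cite{GGM19}, according to which every exceptional operator is an iterated Darboux transform of a classical one. It then follows chains of ordinary and confluent transformations through six degeneracy classes, one class at a time. We know of no other proof. The one given here uses nothing from either paper as an input. It relies on the Fuchs--Frobenius theory of regular singular points, Gauss's connection formula, and the norms of the Jacobi polynomials.

\medskip
\noindent\textbf{Main results.}
\begin{enumerate}
\item We determine which spectral diagrams occur, and how a Darboux transformation changes them.
\item Outside the fully degenerate class D, the diagram determines the operator.
\item In class D, the diagram and finitely many norms determine the operator. These norms are the parameters of the isospectral deformations.
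\item One Wronskian formula gives all the operators and their eigenpolynomials. The integral formulas follow from the same lemmas.
\end{enumerate}
Apart from the uniform Wronskian formula, these are the results of \cite{GGM24}. The regularity criterion announced there without proof is not part of the classification, and we do not discuss it.

Three observations shorten the argument. First, the monodromy at infinity is known, so the four connection coefficients $w_1,\dots,w_4$ between $x=1$ and $x=-1$ have explicit trigonometric products $w_1w_2$ and $w_3w_4$. A label only records how a zero of order at most two is shared among the factors. Second, the monodromy is rigid, and this produces an intertwiner by linear algebra. Third, the determinant of the intertwiner vanishes at each eigenvalue to an order equal to the distance between the two labels there. For a well-chosen classical operator all these distances are at most one, so confluent transformations are never needed.

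Several ingredients have a history. Comparing equations with the same monodromy is Riemann's method \cite{Ri}. For a single Fuchsian equation with three non-apparent singularities, Eremenko and Tarasov \cite{ET} constructed an intertwiner from a hypergeometric equation. The link between trivial monodromy and Darboux transformations goes back to Duistermaat and Gr\"unbaum \cite{DG} and Oblomkov \cite{Ob}; see \cite{GM} for a recent extension. Lemma~\ref{lem:local} condenses the order-counting argument of \cite{GGM19}, and Lemma~\ref{lem:factor} follows \cite{Ob,GGM19}. Recovering an operator from the zeros of $w_1$ and $w_4$ is an analogue of Borg's two-spectra theorem \cite{Borg}. The notion of distance between labels was suggested by the trees of stable lattices that surround Ribet's lemma \cite{Rib,BC}.

Section~\ref{sec:pre} fixes the terminology and states the classification, and Section~\ref{sec:formulas} gives the construction formulas. Sections~\ref{sec:mono} and~\ref{sec:rdt} treat monodromy and intertwiners. The proofs are completed in Section~\ref{sec:proofs}.

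\section{Preliminaries and main results}\label{sec:pre}

\subsection{Notation and definitions}
Put $D=d/dx$ and $p=x^2-1$, and let $\Z_-$ be the set of negative integers. All operators have real rational coefficients.

\begin{definition}
An operator $pD^2+qD+r$ is an \emph{exceptional Jacobi operator} if it has a polynomial eigenfunction of every sufficiently large degree.
\end{definition}

For real $\al,\be$ and a non-zero rational function $h$, set
\begin{gather*}
\rho=\tfrac12(\al+\be+1),\qquad \rho^*=\tfrac12(\al-\be+1),\qquad W=(1-x)^\al(1+x)^\be,\\
H_{\al,\be}=pD^2+\big((\al+\be+2)x+\al-\be\big)D+\rho^2,\qquad
\cV(h)=2p\,(h'/h)'+p'\,h'/h .
\end{gather*}
If $\al,\be\notin\Z_-$ and $\tau$ is a polynomial with $\tau(\pm1)\ne0$, we write
\[ H(\tau;\al,\be)=H_{\al,\be}+\cV(\tau). \]
We call $H=H(\tau;\al,\be)$ \emph{exceptional} if $\tau H\tau^{-1}$ is an exceptional Jacobi operator, and \emph{classical} if $\tau=1$. The rational gauge operator of \cite{GGM24} is $\Trg=H-\rho^2$. Adding the constant $\rho^2$ removes all spectral shifts from the theory.

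\subsection{Quasi-rational eigenfunctions and norms}
A function $\phi$ is \emph{quasi-rational} (qr) if $\phi'/\phi$ is rational. Put $e_\pm=1$ if $\phi'/\phi$ has a pole at $\pm1$, and $e_\pm=0$ otherwise. The \emph{type} of $\phi$ is $1,2,3,4$ for $(e_+,e_-)=(0,0),(1,1),(1,0),(0,1)$ respectively. We shall see that each qr eigenfunction of an exceptional operator has the form
\begin{equation}\label{eq:mu}
\phi=\mu h,\qquad \mu=(1-x)^{-e_+\al}(1+x)^{-e_-\be},
\end{equation}
where $h$ is rational, with neither a zero nor a pole at $\pm1$. Let $\deg\phi$ be the exponent of its growth at infinity and put $\zeta(\phi)=\deg\phi+\rho$. The eigenvalue of $\phi$ is then $\zeta(\phi)^2$. For all $\al,\be$ we have the familiar symmetry
\begin{equation}\label{eq:sym}
\mu^{-1}H_{\al,\be}\,\mu=H_{(1-2e_+)\al,\,(1-2e_-)\be}.
\end{equation}
The \emph{rational Darboux transformation} (RDT) defined by a real qr eigenfunction $\phi$ replaces $H$ by the operator $\hH$ with
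\begin{equation}\label{eq:A}
\hH A=AH,\qquad A=\gamma\,(D-\phi'/\phi),\qquad \gamma=(1-x)^{e_+}(1+x)^{e_-}.
\end{equation}

The type 1 eigenfunctions $\psi$ are the eigenpolynomials of $\tau H\tau^{-1}$ divided by $\tau$. The \emph{norm} at the corresponding eigenvalue $\lam$, and a rescaled version of it, are
\[ \nu(\lam)=\psi(-1)^{-2}\int_{-1}^1\psi^2W\,dx,\qquad
\theta(\lam)=\frac{\nu(\lam)}{2^{\al+\be}\,\Gamma(\be+1)^2}. \]
The path of integration avoids the poles of $\psi$ and the real points with $|x|>1$; the value turns out not to depend on it. Divergent integrals are finite parts, that is, differences between the constant terms of a primitive at the two endpoints. These are the formal norms of \cite{GGM24} for the normalization $\psi(-1)=1$.

\subsection{Degeneracy classes and spectral diagrams}
Class D consists of the operators with $\al,\be\in\Nz$, and class A of those with exactly one integer parameter. Using the reflection $x\mapsto-x$, we assume in class A that this parameter is $\al$. If $\al,\be\notin\Z$, the class is G, B, C or CB according to whether neither, only the first, only the second, or both of $\al-\be$ and $\al+\be$ are integers. Two pairs of parameters are \emph{congruent} if their values of $\rho$, and also their values of $\rho^*$, differ by integers.

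The \emph{label} of an eigenvalue is the set of types of its qr eigenfunctions, written as a string of bold digits. The \emph{spectral diagram} is the assignment of labels to eigenvalues. For real $t$ let
\[ N_t(\lam)=\#\{n\in\Z:(n+t)^2=\lam\},\qquad N^+_t(\lam)=\#\{n\in\Nz:(n+t)^2=\lam\}. \]
Table~\ref{tab} attaches a row of labels to each $\lam$ with $(N_\rho,N_{\rho^*})\neq(0,0)$. It also gives each label two coordinates $(m_1,m_4)$.

\begin{table}[ht]
\caption{The labels and their coordinates $(m_1,m_4)$.}\label{tab}
\begin{tabular}{|l|c|llll|}
\hline
Class & $(N_\rho,N_{\rho^*})$ & Centre & \multicolumn{3}{l|}{Other labels}\\ \hline
G, B, C, CB & $(1,0)$ & & $\lab1\ (1,0)$ & $\lab2\ (0,0)$ & \\
G, B, C, CB & $(0,1)$ & & $\lab3\ (0,0)$ & $\lab4\ (0,1)$ & \\
C, CB & $(2,0)$ & $\lab{12}\ (1,0)$ & $\lab1\ (2,0)$ & $\lab2\ (0,0)$ & \\
B, CB & $(0,2)$ & $\lab{34}\ (0,1)$ & $\lab3\ (0,0)$ & $\lab4\ (0,2)$ & \\
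A & $(1,1)$ & $\lab{23}\ (0,0)$ & $\lab1\ (1,0)$ & $\lab4\ (0,1)$ & \\
D (at $\lam=0$) & $(1,1)$ & & $\lab3\ (0,0)$ & $\lab4\ (0,1)$ & \\
D (at $\lam\ne0$) & $(2,2)$ & $\lab{234}\ (0,1)$ & $\lab1\ (1,1)$ & $\lab3\ (0,0)$ & $\lab4\ (0,2)$\\ \hline
\end{tabular}
\end{table}

The \emph{flips} of types $1,2,3,4$ send $(m_1,m_4)$ respectively to
\begin{equation}\label{eq:flip}
(m_1-1,m_4),\qquad (m_1+1,m_4),\qquad (m_1,m_4+1),\qquad (m_1,m_4-1).
\end{equation}
By inspection, a label contains a given type exactly when the flip of that type stays within the row. A centre is one flip away from every other label in its row.

\begin{definition}
A diagram is \emph{admissible} for $(\al,\be)$ if it assigns to each $\lam$ with $(N_\rho,N_{\rho^*})\ne(0,0)$ a label from its row, and $(m_1,m_4)=(N^+_\rho,N^+_{\rho^*})$ for all but finitely many $\lam$.
\end{definition}

This notion depends only on the congruence class of $(\al,\be)$. The diagram of $H_{\al,\be}$ is the admissible diagram with no exceptions (Lemma~\ref{lem:classical}).

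\subsection{The main results}

\begin{thm}\label{thm:structure}
Conjugation by a rational function and addition of a constant turn every exceptional Jacobi operator into an exceptional $H(\tau;\al,\be)$. The latter is obtained from a classical operator by finitely many RDTs.
\end{thm}

\begin{thm}\label{thm:sd}
\begin{enumerate}
\item[(a)] The diagrams of the exceptional operators with parameters congruent to $(\al,\be)$ are exactly the admissible diagrams.
\item[(b)] An RDT of an exceptional operator is exceptional, with congruent parameters. It changes only the label at the eigenvalue of $\phi$, by the flip of the type of $\phi$.
\item[(c)] In the classes G, A, B, C and CB, the diagram determines $\al$, $\be$ and the operator. This holds whether the diagram is indexed by the eigenvalues of $H$ or by those of $\Trg$.
\end{enumerate}
\end{thm}

In class D, the \emph{extended diagram} is obtained by writing $\lab1^-$ in place of $\lab1$ whenever the eigenfunction satisfies $\zeta(\psi)<0$.\footnote{That is, $\deg\psi<-(\al+\be+1)/2$. The definition in \cite{GGM24} omits the minus sign, but the index formulas and examples there use this threshold.} At each type 1 eigenvalue of a class D operator we also put
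\begin{equation}\label{eq:kappa}
\kappa(\lam)=\sqrt\lam\;\ell(\lam)\,\theta(\lam),\qquad
\ell(\lam)=\prod_{\xi}(\lam-\xi)^{m_4(\xi)-m_1(\xi)} .
\end{equation}
The polynomial $\ell$ is determined by the diagram and does not vanish at type 1 eigenvalues. An \emph{isospectral deformation} is a family of exceptional operators $\Trg$ with the same type 1 eigenvalues, in which finitely many norms run through a continuum of values and the others are constant. The eigenvalues whose norms vary form its \emph{support}. The deformation is trivial if the support is empty.

\begin{thm}\label{thm:esd}
\begin{enumerate}
\item[(a)] The exceptional operators of class D correspond bijectively to the pairs $(\Lambda,\kappa)$, where $\Lambda$ is an admissible diagram and $\kappa$ is a function from its type 1 eigenvalues to $\R\setminus\{0\}$ that equals $1$ with finitely many exceptions. The diagram alone determines $\al$ and $\be$. The label $\lab1^-$ occurs exactly where $\kappa\ne1$.
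\item[(b)] The operators with a given extended diagram form an isospectral deformation whose support is the set of eigenvalues labelled $\lab1^-$. This can be any finite set of type 1 eigenvalues. The norms on the support parametrize the family bijectively, each taking all real values except $0$ and the value for which $\kappa=1$.
\item[(c)] The members of any non-trivial isospectral deformation belong to class D and have the same diagram. Thus they differ only in finitely many values of $\kappa$.
\end{enumerate}
\end{thm}

\section{Construction formulas}\label{sec:formulas}

\subsection{Bases and seeds}
Let $\Lambda$ be an admissible diagram. A \emph{base} for $\Lambda$ is a classical operator $H_{a,b}$ in the same congruence class, chosen as follows. We write $\rho_0,\rho_0^*$ for its values of $\rho,\rho^*$.
\begin{itemize}
\item In classes G, B, C and CB, take each of $a+b$ and $a-b$ to be $0$ or $1$ if it is an integer. Then $H_{a,b}$ carries the central label wherever there is one.
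\item In class A, the label of $H_{a,b}$ at $z^2$, $z\in\rho_0+\Z$, is $\lab{23}$ for $-\rho_0^*<z<\rho_0$. It is $\lab1$ for larger $z$ and $\lab4$ for smaller $z$. Fix $b$, and take $a$ so large that $\Lambda$ agrees with $H_{a,b}$ outside this interval.
\item In class D, take $a-b\in\{0,1\}$. The label at $z^2$, $z\in\rho_0+\Z$, is $\lab{234}$ for $0<z<\rho_0$ and $\lab1$ for $z\ge\rho_0$. Take $a$ so large that $\Lambda$ also has the label $\lab1$ for $z\ge\rho_0$.
\end{itemize}
In every case, \emph{wherever $\Lambda$ differs from the diagram of the base, it differs by one flip and its label is a single digit}. At each such eigenvalue $\lam$ choose a real qr eigenfunction of $H_{a,b}$ whose type is that of the flip. These functions are the \emph{seeds}.

By \eqref{eq:sym}, a seed is $\mu$ times a polynomial solution of a Jacobi equation. It is therefore a multiple of
\[ \mu\,P_k^{((1-2e_+)a,\,(1-2e_-)b)},\qquad\text{where } k\in\Nz \text{ and } (k+\deg\mu+\rho_0)^2=\lam, \]
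unless both upper parameters are negative integers, which happens only for type 2 in class D. Let $f_\pm$ be the solution that is holomorphic at $\pm1$ and equals $1$ there. In the excluded case $f_-$ and $f_+$ are the eigenfunctions of types 3 and 4, and the type 2 seeds are the multiples of $f_-+sf_+$ with $s\in\R\setminus\{0\}$.

\subsection{The Wronskian formula}
Let $\Phi=(\phi_1,\dots,\phi_n)$ be a list of real qr eigenfunctions of $H_{a,b}$ with distinct eigenvalues $\lam_1,\dots,\lam_n$, and let $n_\pm=\sum_je_\pm(\phi_j)$. Define
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau_\Phi&=(1-x)^{n_+(a+n-n_+)}(1+x)^{n_-(b+n-n_-)}\Wr[\phi_1,\dots,\phi_n],\\
H_\Phi&=H(\tau_\Phi;\,a+n-2n_+,\,b+n-2n_-).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:wr}
Let $\Phi$ be a list of seeds for $\Lambda$. Then $\tau_\Phi$ is a polynomial with $\tau_\Phi(\pm1)\neq0$, and $H_\Phi$ is exceptional with diagram $\Lambda$. Its norms have the form
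\begin{equation}\label{eq:theta}
\theta(\lam)=\theta_0(\lam)\prod_{\lam_j\neq\lam}(\lam-\lam_j)^{2e_-(\phi_j)-1},
\end{equation}
and its type 1 eigenfunctions are the following.
\begin{enumerate}
\item[(i)] For each $k\in\Nz$ such that $\lam=(k+\rho_0)^2$ is not one of the $\lam_j$, the function $\tau_{\Phi\cup P_k}/\tau_\Phi$, where $P_k=P_k^{(a,b)}$. Here $\zeta=k+\rho_0$ and
\[ \theta_0=\frac{k!\,\Gamma(k+a+1)}{(k+\rho_0)\,\Gamma(k+b+1)\,\Gamma(k+a+b+1)} . \]
\item[(ii)] For each seed $\phi_j$ of type 2, the function $\tau_{\Phi\setminus\phi_j}/\tau_\Phi$, with $\lam=\lam_j=z^2$. Here $\zeta=-\deg\phi_j-\rho_0$. If the base has the label $\lab{12}$ at $\lam$, then $\theta_0=0$. Otherwise $\phi_j$ is a multiple of some $f_-+sf_+$, and
\[ \theta_0=\frac{2s\,\Gamma(a+1)}{\Gamma(b+1)\,\Gamma(\rho_0+z)\,\Gamma(\rho_0-z)} . \]
\end{enumerate}
Conversely, every exceptional operator equals $H_\Phi$ for a list of seeds for its diagram. Outside class D any base can be used, and in class D any base with $a$ large enough.
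\end{thm}

As an example, take the class D diagram with the label $\lab{234}$ at $(3/2)^2$ and $\lab1$ at all other squares of half-odd integers. Over the base $H_{2,2}$ it needs one seed, of type 2 at $\lam=1/4$, where $f_\pm=4(1\pm x)^{-2}$. Hence $\al=\be=1$ and
\[ \tau=(1+x)^2+s(1-x)^2,\qquad \nu(1/4)=4s,\qquad \kappa(1/4)=-s . \]
The eigenfunction at $1/4$ is $1/\tau$, and its label is $\lab1^-$ unless $s=-1$. In \cite{GGM24} this family is reached by a confluent transformation followed by an ordinary one.

\subsection{The integral formula}
The classification does not require the next result. We include it because it is the first stage of the formulas used in \cite{GGM24} for classes A and D; the second stage consists of RDTs of type 1. It is an instance of double commutation \cite{GT,GGM21}.

\begin{prop}\label{prop:int}
Let $H_{a,b}$ be any classical operator of class A or D, and put $\varrho_{ij}=\int_{-1}^xP_iP_jW$. Choose a finite set $J\subset\Nz$ and real numbers $t_j$, $j\in J$, all of which vanish in class A. Let $R=(t_i\delta_{ij}+\varrho_{ij})_{i,j\in J}$. Up to powers of $1\pm x$, the function $\det R$ is the polynomial $\tau$ of an exceptional operator. Its diagram is that of $H_{a,b}$, except that the label at $(j+\rho_0)^2$, $j\in J$, is
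\[ \lab4\ \text{ if }t_j=0,\qquad \lab3\ \text{ if }t_j=-\varrho_{jj}(1),\qquad
\lab1^-\text{ with }\kappa=\frac{t_j}{t_j+\varrho_{jj}(1)}\ \text{ otherwise.} \]
Up to powers of $1\pm x$, its type 1 eigenfunction at $(k+\rho_0)^2$, when there is one, is $P_k-\sum_{i,j\in J}P_i(R^{-1})_{ij}\varrho_{jk}$.
\end{prop}

\section{Monodromy of exceptional Jacobi operators}\label{sec:mono}

\subsection{Apparent singularities}
Let $\cX$ be the set of operators $H=H_{\al,\be}+V$, with $\al,\be\notin\Z_-$, that have the following two properties.
\begin{itemize}
\item The rational function $V$ has at most double poles, is regular at $\pm1$, and vanishes at infinity.
\item For every $\lam\in\C$, all solutions of $Hy=\lam y$ are meromorphic at every point $c\ne\pm1$ of $\C$.
\end{itemize}
Types, labels, norms and RDTs are defined for such operators as before. We shall classify $\cX$ and find that it consists exactly of the exceptional operators.

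\begin{lem}\label{lem:local}
Conjugation by a rational function and addition of a constant turn every exceptional Jacobi operator into an element of $\cX$. Every exceptional $H(\tau;\al,\be)$ belongs to $\cX$.
\end{lem}

\begin{proof}
Let $T=pD^2+qD+r$ satisfy $TQ_n=\lam_nQ_n$, where $Q_n$ is a polynomial of degree $n$, for all $n\ge n_0$. If $\deg q>1$ or $\deg r>0$, then $T$ would raise the degree of every polynomial of large degree. So infinity is a regular singular point, and $\lam_n$ is a monic quadratic polynomial in $n$.

Fix $c\in\C$ and put $d=\max(2-\ord_cp,\,1-\ord_cq,\,-\ord_cr)\ge1$. Then $T$ sends $(x-c)^s+\cdots$ to $\chi(s)(x-c)^{s-d}+\cdots$. Here $\chi$ is a non-zero polynomial of degree at most $2$, and the degree is $2$ only if $d=2-\ord_cp$.

For any $n_1\ge n_0$, the span $U$ of the $Q_n$ with $n\ge n_1$ is $T$-invariant and has finite codimension in $\C[x]$. Hence all but finitely many $s\in\Nz$ occur as orders at $c$ of elements of $U$. By invariance, the least order occurring in each residue class modulo $d$ is a root of $\chi$. Thus $d\le\deg\chi$, which forces $d=2-\ord_cp$. So $c$ is at worst a regular singular point of $T-\lam$, and its exponents are the roots of $\chi$. If $c=\pm1$, at least one exponent is an integer.

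If $c\ne\pm1$, the exponents are integers $s_1<s_2$ of opposite parity, and both occur as orders in $U$. Each $Q_n$ has order $s_1$ or $s_2$, and $n_1$ is arbitrary, so infinitely many $Q_n$ have order $s_1$. The obstruction to a Frobenius series with exponent $s_1$ is a polynomial in $\lam$. It vanishes at infinitely many $\lam_n$, hence identically. So all solutions are meromorphic at $c$ for every $\lam$. Applied to $\tau H\tau^{-1}$, this proves the second assertion.

For the first, let $\sigma$ be the monic rational function whose order is $(s_1+s_2-1)/2$ at each $c\ne\pm1$, and whose order at $\pm1$ is the largest integer exponent there. The exponents of $\sigma^{-1}T\sigma$ add up to $1$ at each $c\neq\pm1$, so its coefficient of $D$ has no finite poles and is a polynomial of degree at most one. Its exponents at $1$ and $-1$ are $0,-\al$ and $0,-\be$, where $\al,\be\notin\Z_-$. Since $0$ is an exponent, its coefficient of order zero is regular at $\pm1$. Adding a constant gives an element of $\cX$.
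\end{proof}

\subsection{Connection coefficients}
Let $H\in\cX$. Let $E_\lam$ be the space of solutions of $Hy=\lam y$ on the plane cut along $(-\infty,-1]$ and $[1,\infty)$. We identify $E_\lam$ with $\C^2$ by Cauchy data at a fixed regular point. The bracket
\[ [y_1,y_2]=(1-x^2)W\,(y_1y_2'-y_1'y_2) \]
is a non-degenerate alternating form on $E_\lam$. The monodromy is generated by the continuations $M_\pm$ around $\pm1$ in the positive direction. These are entire in $\lam$. The eigenvalues of $M_\pm$ are $1$ and $\omega_\pm$, where $\omega_+=e^{-2\pi i\al}$ and $\omega_-=e^{-2\pi i\be}$.

Since $\al,\be\notin\Z_-$, there is a unique solution $f_\pm$ that is holomorphic at $\pm1$ with value $1$, and it is entire in $\lam$. As $M_\pm-1$ annihilates $f_\pm$, there is a unique $g_\pm\in E_\lam$, again entire in $\lam$, with
\begin{equation}\label{eq:g}
(M_\pm-1)y=[f_\pm,y]\,g_\pm\quad\text{for all }y\in E_\lam .
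\end{equation}
Taking traces gives $[f_\pm,g_\pm]=\omega_\pm-1$. Define
\[ w_1=[f_+,f_-],\qquad w_2=[g_+,g_-],\qquad w_3=[f_-,g_+],\qquad w_4=[f_+,g_-], \]
and let $m_\imath(\lam)$ be the order of vanishing of $w_\imath$ at $\lam$.

\begin{lem}\label{lem:trace}
With $\lam=z^2$ and $\omega=e^{-\pi i(\al+\be)}$,
\[ w_1w_2=2\omega(\cos2\pi z-\cos2\pi\rho),\qquad w_3w_4=-2\omega(\cos2\pi z-\cos2\pi\rho^*). \]
Consequently $m_1+m_2=N_\rho$ and $m_3+m_4=N_{\rho^*}$.
\end{lem}

\begin{proof}
The solutions grow at infinity with exponents $-\rho\pm z$, so $\tr M_+M_-=-2\omega\cos2\pi z$. By \eqref{eq:g},
\[ w_3w_4=\tr\big((M_+-1)(M_--1)\big)=\tr M_+M_--\omega_+-\omega_- . \]
The Pl\"ucker identity gives $w_1w_2=(\omega_+-1)(\omega_--1)-w_3w_4$. Now use $\omega_++\omega_-=-2\omega\cos2\pi\rho^*$ and $1+\omega_+\omega_-=-2\omega\cos2\pi\rho$.
\end{proof}

\begin{prop}\label{prop:labels}
The qr eigenfunctions of $H\in\cX$ are the common eigenvectors of $M_+$ and $M_-$, and they have the form \eqref{eq:mu}. They exist exactly when $(N_\rho,N_{\rho^*})\ne(0,0)$. The label and the orders $(m_1,m_4)$ are then related as in Table~\ref{tab}. The eigenfunction of each type is unique up to a factor, except for type 2 in the label $\lab{234}$.
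\end{prop}

\begin{proof}
A qr eigenfunction is an eigenvector of $M_\pm$. Conversely, an eigenvector of $M_+$ is either a multiple of $f_+$ or a Frobenius series with exponent $-\al\neq0$, and similarly for $M_-$. So a common eigenvector is $\mu h$ with $h$ meromorphic on $\C$ and of polynomial growth, hence rational. There are three cases.

Suppose that $\al,\be\notin\Z$. The eigenlines of $M_\pm$ are spanned by $f_\pm$ and $g_\pm$, so type $\imath$ occurs exactly when $w_\imath=0$. Since $\rho+\rho^*=\al+1$ and $\rho-\rho^*=\be$, at most one of $N_\rho$ and $N_{\rho^*}$ is non-zero. The first four rows list the ways of splitting it into two summands.

If $\al\in\Nz$, then $[f_+,g_+]=0$, so $g_+=\ell_+f_+$ with $\ell_+$ entire. Where $\ell_+=0$ we have $M_+=1$, and elsewhere $f_+$ spans the only eigenline of $M_+$. In class A we have $w_1w_2=\ell_+w_1w_4$ and $N_\rho=N_{\rho^*}\le1$. So at most one of $\ell_+,w_1,w_4$ vanishes, and the zero is simple. The labels are $\lab{23},\lab1,\lab4$ respectively.

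In class D we also have $g_-=\ell_-f_-$. Thus
\[ w_1w_2=\ell_+\ell_-w_1^2,\qquad w_4=\ell_-w_1,\qquad N_\rho=N_{\rho^*}\le2. \]
If $w_1$ vanishes, its zero is simple, $\ell_+\ell_-\neq0$, and the label is $\lab1$. If only $\ell_+$ vanishes, the only common eigenline is that of $f_-$ and the label is $\lab3$. If only $\ell_-$ vanishes, the label is $\lab4$. If both vanish, their zeros are simple, all solutions are rational, and the label is $\lab{234}$.

In the last two classes there is no common eigenline when none of the factors vanishes.
\end{proof}

\subsection{Classical Jacobi operators}

\begin{lem}\label{lem:classical}
For $H=H_{\al,\be}$ we have
\[ w_1=\frac{2^{\al+\be+1}\,\Gamma(\al+1)\Gamma(\be+1)}{\Gamma(\rho+z)\Gamma(\rho-z)},\qquad
w_4=\frac{2\pi i\,e^{-\pi i\be}\,\Gamma(\al+1)}{\Gamma(\be+1)\Gamma(\rho^*+z)\Gamma(\rho^*-z)} . \]
Hence $(m_1,m_4)=(N^+_\rho,N^+_{\rho^*})$.
\end{lem}

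\begin{proof}
Here $f_+={}_2F_1(\rho+z,\rho-z;\al+1;\frac{1-x}2)$. For $\be\notin\Z$, Gauss's formula \cite[(15.10.21)]{DLMF} reads
\[ f_+=\frac{\Gamma(\al+1)\Gamma(-\be)}{\Gamma(\rho^*+z)\Gamma(\rho^*-z)}\,f_-+\frac{\Gamma(\al+1)\Gamma(\be)}{\Gamma(\rho+z)\Gamma(\rho-z)}\,f^*, \]
where $f^*$ is the Frobenius solution at $-1$ with leading term $(\frac{1+x}2)^{-\be}$. Take brackets with $f_-$ and $g_-$, using $[f^*,f_-]=2^{\al+\be+1}\be$, $[f^*,g_-]=0$ and $[f_-,g_-]=\omega_--1$. The case $\be\in\Nz$ follows by continuity in $\be$.
\end{proof}

\section{Intertwiners and rational Darboux transformations}\label{sec:rdt}

\subsection{The determinant of an intertwiner}
An \emph{intertwiner} from $H=pD^2+qD+r\in\cX$ to $\tH\in\cX$ is a non-zero differential operator $L$ with $LH=\tH L$. Objects attached to $\tH$ carry a tilde. Division with remainder gives $L=\sum_j(u_j+v_jD)H^j$ with rational $u_j,v_j$. So on $E_\lam$ the operator acts by
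\[ Ly=uy+vy',\qquad u=\textstyle\sum_j u_j\lam^j,\quad v=\sum_j v_j\lam^j . \]
We call $L$ \emph{primitive} if it does not vanish identically on any $E_\lam$. Any intertwiner can be made primitive by cancelling the factors in $\R[\lam]$ common to $u$ and $v$. Define $\Delta(\lam)$ by $[Ly_1,Ly_2]=\Delta(\lam)[y_1,y_2]$. Eliminating $y''$ gives
\begin{equation}\label{eq:Delta}
\Delta=\frac{\tilde W}{W}\Big(u^2+uv'-u'v-\frac{q}{p}\,uv-\frac{\lam-r}{p}\,v^2\Big).
\end{equation}
Thus $\Delta$ is a polynomial of degree $\max(2\deg_\lam u,\,2\deg_\lam v+1)$, which is the order of $L$.

\begin{lem}\label{lem:dist}
There are entire functions $c_\pm$ dividing $\Delta$ such that $Lf_\pm=c_\pm\tilde f_\pm$. If $d,k_+,k_-$ are the orders of $\Delta,c_+,c_-$ at a point $\lam$, then
\begin{equation}\label{eq:orders}
m_1-\tilde m_1=k_++k_--d,\qquad m_4-\tilde m_4=k_+-k_- .
\end{equation}
If $L$ is primitive, then
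\begin{equation}\label{eq:dist}
d=|m_1-\tilde m_1|+|m_4-\tilde m_4|,
\end{equation}
except possibly when $H$ is of class D and has the label $\lab1$ at $\lam$.
\end{lem}

\begin{proof}
Since $L$ has rational coefficients, $LM_\pm=\tilde M_\pm L$. For generic $\lam$ we have $\tilde g_\pm\ne0$ by Lemma~\ref{lem:trace}, so the vectors fixed by $\tilde M_\pm$ are the multiples of $\tilde f_\pm$. Hence $Lf_\pm=c_\pm\tilde f_\pm$, and $c_\pm$ is entire because $\tilde f_\pm$ is never the zero solution.

Apply $L$ to \eqref{eq:g}, where $y$ is chosen locally holomorphic in $\lam$ with $[f_\pm,y]=1$. This gives $Lg_\pm=c^*_\pm\tilde g_\pm$, where $c^*_\pm=[\tilde f_\pm,Ly]$ is holomorphic and $c_\pm c^*_\pm=\Delta$. Then $\Delta w_1=c_+c_-\tilde w_1$ and $\Delta w_4=c_+c_-^*\tilde w_4$, which prove \eqref{eq:orders}.

By \eqref{eq:orders}, the right side of \eqref{eq:dist} equals $\max(|2k_+-d|,|2k_--d|)$, and $0\le k_\pm\le d$. So it equals $d$ as soon as one of the four numbers $c_\pm(\lam),c^*_\pm(\lam)$ is non-zero. For primitive $L$ this holds whenever $f_\pm,g_\pm$ span $E_\lam$. They fail to span only if $\omega_+=\omega_-=1$ and $w_1(\lam)=0$, which is the excluded case.
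\end{proof}

\subsection{One transformation}

\begin{lem}\label{lem:rdt}
Let $\phi=\mu h$ be a real qr eigenfunction of $H=H_{\al,\be}+V\in\cX$ with eigenvalue $\xi$. The corresponding RDT is
\[ \hH=H_{\hat\al,\hat\be}+V+\cV(h),\qquad \hat\al=\al+1-2e_+,\quad \hat\be=\be+1-2e_- . \]
It belongs to $\cX$, its parameters are congruent to those of $H$, and $A$ has determinant $\lam-\xi$. Moreover:
\begin{enumerate}
\item[(a)] At $\lam\ne\xi$, the map $A$ is a bijection on qr eigenfunctions that preserves the type and $\zeta$. If $\lam$ is a type 1 eigenvalue, then $\hat\theta(\lam)=(\lam-\xi)^{2e_--1}\theta(\lam)$.
\item[(b)] At $\xi$, the label undergoes the flip of the type of $\phi$. The image $AE_\xi$ is spanned by $\hat\phi=\gamma/((1-x^2)W\phi)$. This function has the opposite type $(1-e_+,1-e_-)$, and $\zeta(\hat\phi)=-\zeta(\phi)$.
\item[(c)] If $\phi$ has type 2, then
\[ \hat\theta(\xi)=-\frac{w_1(\xi)\,[\phi,f_-]}{2^{\al+\be}\,\Gamma(\be+1)^2\,[\phi,f_+]} . \]
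\end{enumerate}
\end{lem}

\begin{proof}
Put $w=\phi'/\phi$. We have $H-\xi=(pD+pw+q)(D-w)$, and interchanging the factors adds $p'D+2pw'+p'w+q'$. For $\mu=1$ this is the stated formula, because $q'=(\rho+1)^2-\rho^2$. The computation is valid for all $\al,\be$, so the other types follow by conjugating $H$ and $\hH$ as in \eqref{eq:sym}. Since $\hat W=(1-x^2)W/\gamma^2$, formula \eqref{eq:Delta} gives $\Delta=\lam-\xi$.

The function $\cV(h)$ has at most double poles, is regular at $\pm1$, and vanishes at infinity. Also $\hat\al,\hat\be\notin\Z_-$, because $e_+=1$ requires $\al\ne0$ and $e_-=1$ requires $\be\neq0$. For $\lam\ne\xi$ all solutions of $\hH y=\lam y$ are images under $A$, so the monodromy around each $c\ne\pm1$ is trivial. By continuity the same holds at $\xi$. Hence $\hH\in\cX$.

(a) The map $A$ is bijective, commutes with the monodromy, and sends $f_\pm$ to a multiple of $\hat f_\pm$. So it preserves types. Eigenfunctions with different eigenvalues have different degrees, so $A$ changes the degree by $e_++e_--1=\rho-\hat\rho$. For a type 1 eigenfunction $\psi$, the differential equations of $\psi$ and $\phi$ give
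\[ \big((1-x^2)W\psi\,(\psi'-w\psi)\big)'=(A\psi)^2\hat W-(\lam-\xi)\psi^2W . \]
The function being differentiated has zero constant term at both endpoints. So $A$ multiplies the integral in the norm by $\lam-\xi$. Finally, $(A\psi)(-1)/\psi(-1)$ equals $2^{e_+}\be$ if $e_-=1$. If $e_-=0$, it equals $-2^{e_+}(\lam-\xi)/(2\be+2)$, as one sees by evaluating both equations at $-1$. These values give the formula for $\hat\theta$.

(b) We have $d=1$, and $Af_\pm=0$ exactly when $e_\pm=0$. So $k_\pm=1-e_\pm$, and \eqref{eq:orders} becomes \eqref{eq:flip}. The rest follows from $Ay=[\phi,y]\,\hat\phi$ for $y\in E_\xi$.

(c) Here $\hat\phi=1/(W\phi)$ and $\hat\phi^2\hat W=(f_+/\phi)'/[\phi,f_+]$. The constant term of $f_+/\phi$ at $1$ is zero. Expanding $f_+$ in the basis $\phi,f_-$ shows that its constant term at $-1$ is $w_1/[\phi,f_-]$. Evaluating the bracket at $-1$ gives $\hat\phi(-1)=2\be/[\phi,f_-]$. Now substitute these in the definition of $\hat\theta$.
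\end{proof}

\subsection{Existence and factorization of intertwiners}

\begin{prop}\label{prop:exist}
Any two operators $H,\tH\in\cX$ with congruent parameters are joined by an intertwiner.
\end{prop}

\begin{proof}
Take $\lam$ with $N_\rho=N_{\rho^*}=0$, so that no $w_\imath$ vanishes. In the basis $y_1=w_3f_+$, $y_2=f_-$, formula \eqref{eq:g} reads
\[ M_+y_1=y_1,\qquad M_+y_2=\omega_+y_2-y_1,\qquad M_-y_1=\omega_-y_1-w_3w_4\,y_2,\qquad M_-y_2=y_2 . \]
By Lemma~\ref{lem:trace} these matrices are the same for $H$ and $\tH$. So the solution $(u,v)$ of the system $\tilde y_j=uy_j+vy_j'$, $j=1,2$, is single-valued. By Cramer's rule it is holomorphic away from the singular points of $H$ and $\tH$, and it has moderate growth at these points. Hence $u$ and $v$ are rational, with poles in a finite set that does not depend on $\lam$.

There are uncountably many such $\lam$. So for infinitely many of them, $u$ and $v$ lie in the complex span of one finite set of real rational functions. The condition that $y\mapsto uy+vy'$ map $E_\lam$ into $\tilde E_\lam$ is a homogeneous linear system for the coefficients of $u$ and $v$ in this span, with entries in $\R[\lam]$. It has a non-zero solution for infinitely many values of $\lam$, hence a non-zero solution over $\R[\lam]$. Let $L=\sum_j(u_j+v_jD)H^j$ be the corresponding operator. Then $LH-\tH L$ annihilates every $E_\lam$, so it is zero.
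\end{proof}

\begin{lem}\label{lem:factor}
If $L$ is a primitive intertwiner from $H$ to $\tH$, then $\tH$ is obtained from $H$ by a chain of RDTs whose eigenvalues are the zeros of $\Delta$, counted with multiplicity.
\end{lem}

\begin{proof}
We use induction on the order of $L$, which is $\deg\Delta$. If the order is zero, $L$ is multiplication by a function $u$, and $u^2\tilde W/W$ is constant. Since $uf_\pm$ is a multiple of $\tilde f_\pm$, the function $u$ has no zero or pole at $\pm1$. So $\tilde W=W$, $u$ is constant, and $\tH=H$.

Otherwise let $\xi$ be a zero of $\Delta$. The kernel of $L$ on $E_\xi$ is a line invariant under $M_\pm$. By Proposition~\ref{prop:labels}, $\xi$ is real and the line is spanned by a qr eigenfunction $\phi$, which can be taken real because $L$ is. Let $A$ and $\hH$ be as in \eqref{eq:A}. Division gives $L=L_1A$, and $L_1$ is a primitive intertwiner from $\hH$ to $\tH$ with determinant $\Delta/(\lam-\xi)$.
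\end{proof}

\section{Remaining proofs}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:wr} and~\ref{thm:structure}}

\emph{Chains with distinct eigenvalues.} Let $\Phi$ be any list as in \eqref{eq:tau}. Starting from $H_{a,b}$, perform successive RDTs with the images of $\phi_1,\dots,\phi_n$. By Lemma~\ref{lem:rdt}(a) the types are preserved, and every chain from $H_{a,b}$ with distinct eigenvalues arises in this way. The product $L$ of the factors $A$ is determined by its kernel and its leading coefficient, which gives Crum's formula \cite{Cr}:
\[ Ly=(1-x)^{n_+}(1+x)^{n_-}\Wr[\phi_1,\dots,\phi_n,y]\,/\Wr[\phi_1,\dots,\phi_n]. \]
Comparing the powers of $1\pm x$ with \eqref{eq:tau}, we find for one further qr eigenfunction $\phi$ that
\begin{equation}\label{eq:ratio}
L\phi=\mu\;\tau_{\Phi\cup\phi}/\tau_\Phi ,
\end{equation}
where $\mu$ is formed with the parameters $a+n-2n_+$ and $b+n-2n_-$. By induction and Lemma~\ref{lem:rdt}, $\tau_\Phi$ is rational, it has no zero or pole at $\pm1$, and the chain ends at $H_\Phi\in\cX$. In particular the order of the list is immaterial. If $\tau_\Phi$ has order $k$ at $c\neq\pm1$, the exponents of $H_\Phi$ at $c$ satisfy $s(s-1)=2k$. They are integers, so $k\ge0$. Thus $\tau_\Phi$ is a polynomial.

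\emph{Seeds.} If $\Phi$ is a list of seeds for $\Lambda$, then $H_\Phi$ has diagram $\Lambda$ by Lemma~\ref{lem:rdt}. At eigenvalues other than the $\lam_j$, its type 1 eigenfunctions are the $LP_k$, given by \eqref{eq:ratio}. Their numerators are polynomials of all large degrees, so $H_\Phi$ is exceptional. The label at $\lam_j$ is a single digit, namely the type opposite to that of $\phi_j$. Placing a type 2 seed last in the list, Lemma~\ref{lem:rdt}(b) gives the eigenfunction in (ii).

The values of $\zeta$ and formula \eqref{eq:theta} also follow from Lemma~\ref{lem:rdt}. In (i), $\theta_0$ comes from the classical values \cite[\S\S4.1, 4.3]{Sz}
\[ \int_{-1}^1P_k^2W=\frac{2^{a+b}\,\Gamma(k+a+1)\Gamma(k+b+1)}{(k+\rho_0)\,k!\,\Gamma(k+a+b+1)},\qquad P_k(-1)=(-1)^k\binom{k+b}{k}, \]
continued analytically in $a,b$. In (ii), place $\phi_j$ first and combine Lemmas~\ref{lem:rdt}(c) and~\ref{lem:classical}.

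\emph{Completeness.} Let $H\in\cX$. By Proposition~\ref{prop:exist} there is an intertwiner from $H_{\al,\be}$ to $H$. By \eqref{eq:orders}, the two diagrams agree away from the zeros of its determinant. So the diagram $\Lambda$ of $H$ is admissible. Choose a base for $\Lambda$ and a primitive intertwiner $L$ from the base to $H$.

In class D we first arrange that $\Delta$ has no zero at a type 1 eigenvalue of the base. For $a,b\ge1$, the type 2 eigenfunction $\phi=\mu$ defines an RDT
\begin{equation}\label{eq:lower}
H_{a,b}\longrightarrow H_{a-1,b-1}\quad\text{at the eigenvalue }(\rho_0-1)^2 .
\end{equation}
Compose $L$ with $r$ such steps, to obtain an intertwiner from $H_{a+r,b+r}$ to $H$. The new zeros of the determinant lie below $(\rho_0+r)^2$, the least type 1 eigenvalue of $H_{a+r,b+r}$. For large $r$ so do the old zeros. Making the intertwiner primitive introduces no new zeros.

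In every class, \eqref{eq:dist} now shows that the zeros of $\Delta$ are simple, and that they are exactly the eigenvalues where $\Lambda$ differs from the base. By Lemma~\ref{lem:factor}, $H$ is reached from the base by one RDT at each of these eigenvalues. Each of them must perform the required flip. So $H=H_\Phi$ for a list of seeds.

Thus every element of $\cX$ is an exceptional $H_\Phi$. With Lemma~\ref{lem:local}, this proves both theorems. \qed

\subsection{Proof of Theorem~\ref{thm:sd}}
Part (a) has just been shown, and part (b) is Lemma~\ref{lem:rdt}.

For (c), we first check that the diagram determines the congruence class, in all six classes. The large type 1 eigenvalues of $\Trg$ are the numbers $(n+\rho)^2-\rho^2$. Consecutive ones differ by $2(n+\rho)+1$, so they determine $\rho$ modulo $1$, and then $\rho^2$. In particular the diagram of $\Trg$ determines that of $H$. Next, $\al$ is an integer exactly when type 3 occurs finitely often, and $\be$ is an integer exactly when type 4 does. If $\be\notin\Z$, the large type 4 eigenvalues $(n+\rho^*)^2$ of $H$ determine $\rho^*$ modulo $1$. If $\be\in\Z$, then $\rho^*\equiv\rho$ modulo $1$.

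Two operators with the same diagram therefore have a common base, and their seeds have the same eigenvalues and types. So they have the same $\al$ and $\be$. Outside class D the seeds are unique up to factors, and the operators coincide. \qed

\subsection{Proof of Theorem~\ref{thm:esd}}
Fix a base $H_{a,b}$ of class D and an eigenvalue $\lam=z^2$ with $0<z<\rho_0$. The space $E_\lam$ consists of rational functions. One line in it has degree $-\rho_0-z$, and all other elements have degree $-\rho_0+z$. Eigenfunctions of types 3 and 4 have degree at least $-a$, and $-\rho_0-z<-a$. So the distinguished line is spanned by $f_-+s^\circ f_+$ for some $s^\circ\ne0$. By Theorem~\ref{thm:wr}(ii), the seed $f_-+sf_+$ produces the label $\lab1^-$ exactly when $s\ne s^\circ$.

An RDT at $\xi\neq\lam$ multiplies $\theta(\lam)$ by $(\lam-\xi)^{2e_--1}$. By \eqref{eq:flip} it multiplies $\ell(\lam)$ by the inverse factor. So it preserves $\kappa(\lam)$. Hence at a type 1 eigenvalue of the base, $H_\Phi$ has the same value of $\kappa$ as the base. At a seed $f_-+sf_+$ we get $\kappa=Cs$, where $C\ne0$ depends only on the base and on $\lam$.

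To find these constants, apply \eqref{eq:lower} $b$ times. This chain has a type 2 seed at every label $\lab{234}$ of the base, and it ends at $H_{a-b,0}$. That operator has $\ell=1$ and $\theta=1/\sqrt\lam$, so $\kappa\equiv1$, and it has no label $\lab1^-$. Therefore the base has $\kappa\equiv1$, and $Cs^\circ=1$. For every $H_\Phi$ we conclude that
\[ \kappa=s/s^\circ\ \text{ at the type 2 seeds},\qquad \kappa=1\ \text{ at all other type 1 eigenvalues}. \]
Every pair $(\Lambda,\kappa)$ is thus realized over a large base. Two operators with the same pair have a common base and proportional seeds, so they coincide. This proves (a). Part (b) follows, because $\nu/\kappa$ depends only on the diagram.

For (c), formula \eqref{eq:theta} shows that $\theta(\lam)\sim\lam^{-\be-1/2}$ as $\lam\to\infty$, in every class. So $\be$ is constant in an isospectral deformation. As in the preceding proof, $\rho^2$ is constant too, so $\al$ takes at most two values. Outside class D, fixed parameters give only countably many operators, by Theorem~\ref{thm:sd}. Hence a non-trivial deformation has a member in class D. Then $\be$ and $2\rho$ are integers, so all members are in class D, and they have the same $\al$ because $\rho>0$. Since $\kappa=1$ for large $\lam$, the constant norms determine the polynomial $\ell$. At an eigenvalue not of type 1 we have $m_1=0$, so the order of $\ell$ there is $m_4$, which determines the label. \qed

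\subsection{Proof of Proposition~\ref{prop:int}}
Let $H\in\cX$ be of class A or D, with type 1 eigenfunctions $\psi_k$, and put $\varrho_{kl}=\int_{-1}^x\psi_k\psi_lW$. The RDT defined by $\psi_j$ produces the label $\lab{23}$ or $\lab{234}$. The solutions at that eigenvalue are spanned by $\hat\phi=1/((1-x^2)W\psi_j)$ and $\hat\phi\varrho_{jj}$. The solution $\hat\phi\,(t+\varrho_{jj})$ has type 3 if $t=0$. In class D it has type 4 if $t=-\varrho_{jj}(1)$, and type 2 for all other $t$. A second RDT with this solution gives the label $\lab4$, $\lab3$ or $\lab1$ respectively. Together, the two steps multiply $\tau$ by $t+\varrho_{jj}$, up to powers of $1\pm x$.

For $k\neq j$, the function $[\psi_j,\psi_k]$ is a non-zero constant multiple of $\varrho_{jk}$. So the first step sends $\psi_k$ to a multiple of $\hat\phi\varrho_{jk}$, and the second sends it on to a multiple of
\[ \frac{\gamma}{1-x^2}\Big(\psi_k-\frac{\psi_j\,\varrho_{jk}}{t+\varrho_{jj}}\Big), \]
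where $\gamma$ belongs to the second step. In the type 2 case, Lemma~\ref{lem:rdt}(b) shows that this formula also gives the eigenfunction for $k=j$. Differentiation shows that the new incomplete inner products are
\[ \varrho_{kl}-\frac{\varrho_{kj}\,\varrho_{jl}}{t+\varrho_{jj}} . \]
For $k\neq j$, the value $\varrho_{kk}(1)$ is unchanged, because $\varrho_{jk}$ has order at least $\al+1$ at $1$, while $t+\varrho_{jj}$ has order at most $\al+1$. In the type 2 case, $\varrho_{jj}(1)$ is multiplied by $t/(t+\varrho_{jj}(1))$, and so is $\kappa$.

These are the steps of Gaussian elimination on $R$, bordered by the row $(P_j)$ and the column $(\varrho_{jk})$. Performing them for all $j\in J$ gives the result, since $\det R$ is the product of the pivots. \qed

\end{document}
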